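\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\conv}{{\downarrow}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\lowerd}{\underline{\rho}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of cone avoidance for subsets of a dense set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harrison-Trainor, Liu and Lutz showed that an uncomputable set $X$ cannot be
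coded into all infinite subsets of a set $A$ of positive lower density. Their
proof makes repeated use of Seetapun's theorem. We give a short, self-contained
proof which does not use that theorem at all. We approximate $A$ by a sequence of
dense sets which do not compute $X$, pass to a subsequence whose finite
intersections are infinite, and use these intersections as the reservoirs in the
usual splitting argument for Mathias forcing.
\end{abstract}

\maketitle

\section{Introduction}

How much information can a set of natural numbers pass on to every one of its
infinite subsets? If the set is allowed to be sparse, there is no limit.
Following Dekker and Myhill~\cite{DM}, take any set $X$ and collect the codes of
its initial segments. However many of these codes are thrown away, $X$ can be
read off from the rest as long as infinitely many remain.

Harrison-Trainor, Liu and Lutz~\cite{HLL} proved that nothing of this kind is
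possible for a set which occupies a fixed proportion of $\N$. Write
$[n] = \{0, \ldots, n\}$, and let
\[
  \lowerd(A) = \liminf_{n \to \infty} \frac{|A \cap [n]|}{n + 1}
\]
be the \emph{lower density} of $A \subseteq \N$. The purpose of this paper is to
give a simpler proof of their theorem.

\begin{theorem}[Harrison-Trainor, Liu and Lutz]\label{thm:main}
If $X$ is uncomputable and $\lowerd(A) > 0$, then there is an infinite set
$G \subseteq A$ such that $X \nleq_T G$.
\end{theorem}

The proof in~\cite{HLL}, which is the only earlier one we know of, depends on
Seetapun's theorem~\cite{SS,DJ}. This says that whenever $\N$ is divided into two
parts, one of them has an infinite subset that does not compute $X$. The authors
of~\cite{HLL} use a version of Mathias forcing in which each reservoir is dense
along an auxiliary set that does not compute $X$. To defeat a single Turing
functional, they build disjoint dense sets one at a time, in an induction which
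must stop for lack of room. Each step thins the auxiliary set with Seetapun's
theorem and then applies the cone avoiding basis theorem.

Our proof needs neither Seetapun's theorem, nor the auxiliary sets, nor an
induction for each functional. Instead we choose all the reservoirs before the
forcing begins. The basis theorem gives a sequence of dense sets which imitate
$A$ more and more closely but do not compute $X$. Bergelson's intersectivity
lemma~\cite{B} gives a subsequence whose finite intersections are infinite, and
these intersections are the reservoirs. Density plays no further role, and each
functional is handled by one question about splittings.

Several of the ingredients come from earlier work. Mathias forcing with stems
inside $A$ and reservoirs that are computationally weak goes back to Seetapun and
Slaman~\cite{SS}, Cholak, Jockusch and Slaman~\cite{CJS} and Dzhafarov and
Jockusch~\cite{DJ}, and the splitting argument is standard. Monin and
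Patey~\cite{MP} obtained the conclusion of Theorem~\ref{thm:main} for partition
generic sets, a class which does not include all sets of positive lower density.
From~\cite{HLL} we take the observation that a fixed density bound is a $\Pi^0_1$
condition, so that the basis theorem can supply dense substitutes for $A$. A
finite lemma on pairwise intersections of dense sets also appears there, in
Section~5.2. What we add is Lemma~\ref{lem:family}, which uses Bergelson's lemma
to make infinitely many substitutes compatible with each other, and thereby
with~$A$.

\section{Preliminaries}

The two results in this section are classical. Their proofs are short, and we
include them so that the whole argument is on the page.

\subsection{Notation}

We identify sets with their characteristic functions. Turing functionals take
values in $\{0, 1\}$, and $\Phi(G, n)$ is the output of $\Phi$ on input $n$ with
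oracle $G$. For a finite set $s$, the notation $\Phi(s, n)\conv = b$ includes the
requirement that no number above $\max(s)$ is queried, so the computation
persists for every set having $s$ as an initial segment. We put
$\max(\varnothing) = -1$ and $[-1] = \varnothing$, and the intersection of no sets
is $\N$.

A \emph{$\Pi^0_1(Z)$ class} is the collection of all $Y \subseteq \N$ for which
some fixed program with oracle $Z \oplus Y$ fails to halt. There are countably
many such classes, they are compact, and they are closed under finite
intersections. If $Z \leq_T W$, then each of them is also a $\Pi^0_1(W)$ class.

\subsection{Mathias forcing}

A \emph{Mathias condition} is a pair $(s, R)$, where the \emph{stem} $s$ is a
finite set and the \emph{reservoir} $R$ is an infinite set of numbers above
$\max(s)$. A set $C$ is \emph{compatible} with $(s, R)$ if
$s \subseteq C \subseteq s \cup R$. A condition $(s', R')$ \emph{extends}
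$(s, R)$ if $s'$ is compatible with $(s, R)$ and $R' \subseteq R$. In a sequence
of successive extensions, the union of the stems is compatible with every term.

\subsection{The cone avoiding basis theorem}

\begin{theorem}[Jockusch and Soare~\cite{JS}]\label{thm:basis}
If $X \nleq_T Z$, then every nonempty $\Pi^0_1(Z)$ class $\CC$ has a member $Y$
such that $X \nleq_T Z \oplus Y$.
\end{theorem}

\begin{proof}
Given a functional $\Phi$, let $\CC_{n, b}$ be the $\Pi^0_1(Z)$ class of those
$Y \in \CC$ for which $\Phi(Z \oplus Y, n)$ does not converge to $b$. By
compactness, $Z$ can enumerate the pairs $(n, b)$ for which $\CC_{n, b}$ is empty,
and $\CC_{n, 0}$ and $\CC_{n, 1}$ are never both empty. Since $Z$ does not compute
$X$, some $\CC_{n, X(n)}$ must be nonempty. Replace $\CC$ by this subclass and go
on to the next functional. By compactness the resulting classes have a common
member, which is as required.
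\end{proof}

\subsection{Bergelson's lemma}

We need the following form of the intersectivity lemma from~\cite{B}. The
argument is essentially Bergelson's.

\begin{lemma}[Bergelson]\label{lem:bergelson}
Suppose $Y_0, Y_1, \ldots$ all have lower density at least $\delta > 0$. Then
there is an infinite $I \subseteq \N$ such that $\bigcap_{j \in F} Y_j$ is
infinite for every finite $F \subseteq I$.
\end{lemma}

\begin{proof}
For a binary string $\sigma$, let
$S_\sigma = \{m \mid Y_j(m) = \sigma(j) \text{ for all } j < |\sigma|\}$. By a
diagonal argument, choose $n_0 < n_1 < \cdots$ so that
\[
  \mu(\sigma) = \lim_{i \to \infty} \frac{|S_\sigma \cap [n_i]|}{n_i + 1}
\]
exists for every $\sigma$. The empty string gets the value $1$, and
$\mu(\sigma) = \mu(\sigma 0) + \mu(\sigma 1)$. So we may consider a random set
$I \subseteq \N$ which begins with $\sigma$ with probability $\mu(\sigma)$.

Since $Y_j$ is the disjoint union of the sets $S_{\sigma 1}$ with $|\sigma| = j$,
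the probability that $j \in I$ is at least $\lowerd(Y_j) \geq \delta$. Thus the
decreasing events ``$I$ has an element $\geq j$'' all have probability at least
$\delta$, and so $I$ is infinite with probability at least $\delta$. Also, with
probability $1$, it begins with none of the countably many $\sigma$ for which
$\mu(\sigma) = 0$.

Fix an $I$ with both properties. If $F \subseteq I$ is finite and $k > \max(F)$,
then $\bigcap_{j \in F} Y_j$ contains $S_{I \uh k}$, which is infinite because
$\mu(I \uh k) > 0$.
\end{proof}

\section{Proof of the main theorem}

Fix $X$ and $A$ as in Theorem~\ref{thm:main}. We will obtain $G$ as the union of
the stems in a sequence of Mathias conditions.

\subsection{Where the usual argument gets stuck}

Consider a reservoir $R$ which does not compute $X$, and a functional $\Phi$. If
two ways of enlarging the stem inside $A \cap R$ give conflicting outputs, we
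choose one which disagrees with $X$. If there are no such conflicts, then any set
we could go on to compute via $\Phi$ is computable from $A \cap R$. This is no
help, since $A \cap R$ may compute $X$.

However, the absence of conflicts is a $\Pi^0_1(R)$ property of $A$. So the basis
theorem provides a substitute $Y$ with the same property such that $Y \cap R$
does not compute $X$. The difficulty is that $Y \cap R$ may be finite, or may
miss $A$. The next lemma provides a stock of substitutes for which neither can
happen.

\subsection{Choosing the reservoirs}

\begin{lemma}\label{lem:family}
There is a family $\F$ of infinite sets with the following properties.
\begin{enumerate}[(a)]
\item $\F$ contains the cofinite sets and is closed under finite intersections.
\item No member of $\F$ computes $X$.
\item If $R \in \F$, then every $\Pi^0_1(R)$ class which contains $A$ also
  contains a member of $\F$.
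\end{enumerate}
\end{lemma}

\begin{proof}
Choose a rational $\delta > 0$ and a number $N$ so that $A$ belongs to the
$\Pi^0_1$ class
\[
  \D = \{Y \mid |Y \cap [n]| \geq \delta(n + 1) \text{ for all } n \geq N\}.
\]
We define sets $Y_0, Y_1, \ldots$ together with their joins $Z_0 = \varnothing$
and $Z_{j + 1} = Z_j \oplus Y_j$, making sure that no $Z_j$ computes $X$. Given
$Z_j$, let $\PP_{j, 0}, \PP_{j, 1}, \ldots$ be a list (not necessarily effective)
of all the $\Pi^0_1(Z_j)$ classes which contain $A$. Then
\[
  \D \cap \bigcap_{k, e \leq j} \PP_{k, e}
\]
is a $\Pi^0_1(Z_j)$ class, and it is nonempty because it contains $A$. By
Theorem~\ref{thm:basis}, it has a member $Y_j$ such that $Z_j \oplus Y_j$ does not
compute $X$.

Every $Y_j$ lies in $\D$, so Lemma~\ref{lem:bergelson} applies and gives an
infinite set $I$. Let $\F$ consist of the sets $K \cap \bigcap_{j \in F} Y_j$
with $K$ cofinite and $F \subseteq I$ finite. These sets are infinite, and (a) is
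clear. Each $R \in \F$ is computable from some $Z_k$, which gives (b). Finally, a
$\Pi^0_1(R)$ class containing $A$ is $\PP_{k, e}$ for this $k$ and some $e$. It
therefore contains $Y_j$ for all $j \geq \max(k, e)$. Taking such a $j$ in $I$
gives (c).
\end{proof}

\subsection{The proof}

Fix a family $\F$ as in Lemma~\ref{lem:family}.

\begin{definition}
An \emph{$\F$-condition} is a Mathias condition $(s, R)$ with $s \subseteq A$ and
$R \in \F$.
\end{definition}

We do not ask that $R \subseteq A$, so we must check that stems can grow.

\begin{lemma}\label{lem:grow}
Every $\F$-condition $(s, R)$ extends to an $\F$-condition with a strictly larger
stem.
\end{lemma}

\begin{proof}
Any two members of $\F$ intersect, so the $\Pi^0_1(R)$ class
$\{Y \mid Y \cap R = \varnothing\}$ contains no member of $\F$. By (c), it does
not contain $A$. Pick $m \in A \cap R$ and take
$(s \cup \{m\}, R \setminus [m])$.
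\end{proof}

\begin{lemma}\label{lem:defeat}
Let $\Phi$ be a Turing functional. Every $\F$-condition $(s, R)$ extends to an
$\F$-condition such that $\Phi(C) \neq X$ for each infinite $C$ compatible with
the extension.
\end{lemma}

\begin{proof}
Say that a set $B$ \emph{splits} if there are a number $n$ and finite sets
$t_0, t_1 \subseteq B$ such that $\Phi(s \cup t_0, n)\conv = 0$ and
$\Phi(s \cup t_1, n)\conv = 1$.

\medskip\noindent\textbf{Case 1: $A \cap R$ splits.}
One of the two outputs differs from $X(n)$. Let $s' = s \cup t_i$ be the stem
which gives that output, and take $(s', R \setminus [\max(s')])$. Any $C$
compatible with this condition has $s'$ as an initial segment, so
$\Phi(C, n)\conv \neq X(n)$.

\medskip\noindent\textbf{Case 2: $A \cap R$ does not split.}
Then $\{Y \mid Y \cap R \text{ does not split}\}$ is a $\Pi^0_1(R)$ class
containing $A$. By (c), it contains some $Y \in \F$. Let $R' = Y \cap R \in \F$,
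and take $(s, R')$.

Suppose that $\Phi(C) = X$ for some infinite $C$ compatible with $(s, R')$. For
each $n$, a long enough initial segment of $C$ gives a finite $t \subseteq R'$
with $\Phi(s \cup t, n)\conv = X(n)$. Since $R'$ does not split, no finite
$t \subseteq R'$ gives the other output. So $R'$ computes $X(n)$ by searching for
any finite $t \subseteq R'$ for which $\Phi(s \cup t, n)$ converges. This
contradicts (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Starting from $(\varnothing, \N)$, apply Lemmas~\ref{lem:grow}
and~\ref{lem:defeat} alternately, treating each Turing functional in turn. The
union $G$ of the stems is an infinite subset of $A$, and it is compatible with
every condition in the sequence. Hence $\Phi(G) \neq X$ for every $\Phi$.
\end{proof}

\subsection{An open question}

A companion result in~\cite{HLL} says that a set of positive lower density has an
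infinite subset which is not of PA degree. Its proof relies on Liu's
theorem~\cite{L}. Our argument does not give this result, because a nonempty
$\Pi^0_1$ class may consist entirely of sets of PA degree.

\begin{question}
Can the method above be adapted to avoid PA degree, without appealing to Liu's
theorem?
\end{question}

\section{Two consequences of the proof}

\subsection{Sets which are dense along a set}

Theorem~\ref{thm:main} fails for positive upper density, but it is shown in
\cite[Section~4.1]{HLL} that it survives if the places where $A$ is dense can be
specified without computing $X$. Our proof gives this too.

\begin{proposition}[Harrison-Trainor, Liu and Lutz]
Let $D$ be an infinite set with $X \nleq_T D$, let $\delta > 0$, and suppose that
$|A \cap [n]| \geq \delta(n + 1)$ for all $n \in D$. Then there is an infinite
$G \subseteq A$ such that $X \nleq_T G$.
\end{proposition}

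\begin{proof}
We may assume that $\delta$ is rational. In Lemma~\ref{lem:family}, start with
$Z_0 = D$ and replace ``$n \geq N$'' by ``$n \in D$'' in the definition of $\D$,
which makes $\D$ a $\Pi^0_1(Z_0)$ class. In the proof of
Lemma~\ref{lem:bergelson}, choose the numbers $n_i$ from $D$, so that $j \in I$
still has probability at least $\delta$. The rest of the argument is unchanged.
\end{proof}

\subsection{Seetapun's theorem}

Section~7 of~\cite{HLL} derives Seetapun's theorem from Theorem~\ref{thm:main},
and points out that this is circular as a proof of the former. With the argument
above it is no longer circular, so we record their derivation.

\begin{corollary}[Seetapun's theorem]
If $X$ is uncomputable and $B \subseteq \N$, then there is an infinite set $H$
with $X \nleq_T H$ such that $H \subseteq B$ or $H \subseteq \N \setminus B$.
\end{corollary}

\begin{proof}
The set $A = \{2n \mid n \in B\} \cup \{2n + 1 \mid n \notin B\}$ has lower
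density $1/2$. Take $G \subseteq A$ as in Theorem~\ref{thm:main}. The sets
$\{n \mid 2n \in G\} \subseteq B$ and
$\{n \mid 2n + 1 \in G\} \subseteq \N \setminus B$ are both computable from $G$,
and one of them is infinite.
\end{proof}

\end{document}
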